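# A SHORT PROOF OF THE CHARACTERIZATION OF MARKOV EQUIVALENCE FOR ANCESTRAL GRAPHS

Claude

*Autonomous unpublished manuscript*

Ali, Richardson and Spirtes showed that two maximal ancestral graphs are Markov equivalent exactly when they have the same adjacencies and the same colliders with order. We give a short proof of this theorem from the definitions, with all three types of edge allowed. The main step is an observation about a shortest connecting walk in one graph: among its vertices, only the endpoints and the conditioning variables can be sinks in the other graph. This removes the need to transfer noncolliders or directed paths between the graphs. The criteria of Spirtes and Richardson and of Zhao, Zheng and Liu follow in a few lines.

*AMS subject classifications.* Primary 68T30, 05C75; secondary 68T37.

*Key words and phrases.* Ancestral graph, collider path, discriminating path, Markov equivalence, $m$-separation.

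## 1. Introduction

A graph specifies a list of conditional independence statements by means of a separation criterion. Two graphs that specify the same list are called *Markov equivalent*. They define the same statistical model, so it is important to be able to recognize equivalence from the graphs themselves.

For directed acyclic graphs (DAGs), it suffices to compare adjacencies and unshielded colliders [5, 13]. When some variables of a DAG are hidden and others are conditioned on, the independences among the rest are described by a *maximal ancestral graph* (MAG) [10], and certain shielded colliders matter as well. Ali, Richardson and Spirtes [2] identified a suitable family, the *colliders with order*, and obtained from it a polynomial-time test of equivalence.

The hard half of their theorem is sufficiency. Their proof chooses an $m$-connecting path in one graph and shows that the same path is $m$-connecting in the other. This requires the type of every triple on the path to be preserved. It also requires a directed path from each collider to the conditioning set to be preserved.

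We ask for less: only that the second graph contain *some* connection through the same set of vertices. The proof of sufficiency then has two steps.

- The colliders with order determine which pairs of vertices are joined by a collider path within a given set (Section 3.3).
- This information determines $m$-separation (Section 3.4). The ancestor relations needed in the second graph are found by following directed edges until they stop.

Section 2 gives the definitions and two standard facts. Section 3 states and proves the theorem, without using any result from the literature. Section 4 derives two other criteria and discusses earlier work.

## 2. Ancestral graphs

### 2.1. Notation and terminology

Graphs are finite, with no loops and at most one edge between two vertices. An edge is undirected ($a - b$), directed ($a \to b$) or bi-directed ($a \leftrightarrow b$). Thus each end of an edge has a *mark*, which is a *tail* or an *arrowhead*. We write $a \mathrel{*\!\!\to} b$ for an edge with an arrowhead at $b$. A vertex *carries an arrowhead* if some edge has an arrowhead at it.

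If $a \to b$, then $a$ is a *parent* of $b$, written $a \in \mathrm{pa}(b)$, and $b$ is a *child* of $a$. The set $\mathrm{an}(S)$ consists of the vertices from which a directed path, possibly of length zero, leads to $S$.

A *walk* is a sequence $\langle v_0,\dots,v_n\rangle$ in which consecutive vertices are adjacent. It is a *path* if its vertices are distinct. For $0<i<n$, we call $v_i$ a *collider* if both neighboring edges of the walk have arrowheads at $v_i$, and a *noncollider* otherwise. These terms, and the term *endpoint*, refer to positions on the walk. A *collider walk* or *collider path* is one without noncolliders; a single edge is an example.

A *triple* is a path $\langle a,b,c\rangle$, identified with its reverse. Its *type* is collider or noncollider, according to the status of $b$. It is *unshielded* if $a$ and $c$ are not adjacent, and *shielded* otherwise.

### 2.2. The ancestral conditions

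**Definition 2.1** [10]. A graph is *ancestral* if:

- **(A1)** whenever $a \mathrel{*\!\!\to} b$, there is no directed path from $b$ to $a$;
- **(A2)** no vertex that carries an arrowhead lies on an undirected edge.

By (A1) there are no directed cycles. We mostly use (A2) in the following form: if $v$ carries an arrowhead, then every edge with a tail at $v$ is directed out of $v$.

**Lemma 2.2.** *Let $a,b,c$ be pairwise adjacent in an ancestral graph. If the edge $ab$ has a tail at $a$ and the edge $bc$ has a tail at $b$, then the edge $ac$ has a tail at $a$.*

*Proof.* Otherwise $c \mathrel{*\!\!\to} a$. Then (A2) gives $a\to b$, and next $b \to c$. This contradicts (A1). □

### 2.3. $m$-separation and open walks

**Definition 2.3.** Let $x,y$ be distinct vertices outside a set $Z$. A path from $x$ to $y$ is *$m$-connecting given $Z$* if none of its noncolliders is in $Z$ and all of its colliders are in $\mathrm{an}(Z)$. If there is no such path, $Z$ *$m$-separates* $x$ and $y$. Two sets are $m$-separated by $Z$ if each vertex of one is $m$-separated by $Z$ from each vertex of the other.

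An ancestral graph is *maximal*, or a MAG, if every two nonadjacent vertices are $m$-separated by some set.

A walk from $x$ to $y$ is *open given $Z$* if all of its colliders are in $Z$ and none of its noncolliders is. The next lemma is standard (compare [7] and [10], Section 3). We include its proof for completeness.

**Lemma 2.4.** *For distinct vertices $x,y\notin Z$ of an ancestral graph, the following are equivalent:*

1. *some path from $x$ to $y$ is $m$-connecting given $Z$;*
2. *some walk from $x$ to $y$ has no noncollider in $Z$ and has all of its colliders in $\mathrm{an}(Z\cup\{x,y\})$;*
3. *some walk from $x$ to $y$ is open given $Z$.*

*Proof.* Clearly (1) implies (2).

Assume (2). Suppose the walk has a collider $c\notin Z$, and let $\delta$ be a shortest directed path from $c$ to $Z\cup\{x,y\}$. If $\delta$ ends in $Z$, insert $\delta$ and its reverse at $c$. If it ends at $y$, replace the part of the walk after $c$ by $\delta$. If it ends at $x$, replace the part before $c$ by the reverse of $\delta$. Each operation preserves (2) and reduces the number of colliders outside $Z$. Repetition gives (3).

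Assume (3), and take a shortest walk from $x$ to $y$ with no noncollider in $Z$ and all colliders in $\mathrm{an}(Z)$. Suppose $v_i=v_j$ with $i<j$, and delete $v_{i+1},\dots,v_j$. Only the merged vertex needs checking, and only if it is not an endpoint. If it is in $Z$, both occurrences were colliders, so it is a collider. Whenever it is a collider, we have $v_{i-1}\mathrel{*\!\!\to}v_i$. By (A2), the old walk then follows zero or more directed edges from $v_i$ until it meets a collider, which it must do before position $j$ by acyclicity. Hence $v_i\in\mathrm{an}(Z)$. The shorter walk therefore qualifies, a contradiction. So the chosen walk is a path, and (1) holds. □

## 3. Markov equivalence

Throughout, $\mathcal G_1$ and $\mathcal G_2$ have the same vertex set.

**Definition 3.1.** Ancestral graphs $\mathcal G_1$ and $\mathcal G_2$ are *Markov equivalent*, written $\mathcal G_1\sim\mathcal G_2$, if the same $m$-separations hold in both.

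By Definition 2.3, it is enough to compare $m$-separations of single vertices.

### 3.1. Colliders with order

**Definition 3.2.** A path $\pi=\langle q_0,q_1,\dots,q_p,b,y\rangle$, $p\ge0$, is *discriminating* for the triple $\langle q_p,b,y\rangle$ if $q_0$ and $y$ are not adjacent, and each of $q_1,\dots,q_p$ is a collider on $\pi$ and a parent of $y$.

The usual definition requires $p\geq1$. We admit $p=0$ so that unshielded triples need no separate treatment.

**Definition 3.3.** For $r\ge0$, a triple has *order at most $r$* if it has a discriminating path $\langle q_0,\dots,q_p,b,y\rangle$ on which the $p$ triples centered at $q_1,\dots,q_p$ have order at most $r-1$. No triple has order at most $-1$. A triple *has order* if this holds for some $r$, and the least such $r$ is its *order*.

The triples of order $0$ are the unshielded ones, and the recursion is that of [2], Definition 3.11. For example, take the edges $x\to q\leftrightarrow b\leftrightarrow y$ and $q\to y$. The collider $\langle x,q,b\rangle$ has order $0$, and the collider $\langle q,b,y\rangle$ has order $1$. Changing $b\leftrightarrow y$ to $b\to y$ preserves adjacencies and unshielded colliders, but destroys the $m$-separation of $x$ and $y$ by $\{q\}$.

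Distinct vertices $u,v$ are *collider connected within* a set $U$ if they are joined by a collider walk whose vertices all lie in $U$. Two graphs have the *same collider connections* if, for all $u\neq v$ and all $U$, this holds in both graphs or in neither. Taking $U=\{u,v\}$ shows that such graphs have the same adjacencies.

**Theorem 3.4.** *For MAGs $\mathcal G_1$ and $\mathcal G_2$, the following are equivalent:*

- *(a) $\mathcal G_1\sim\mathcal G_2$;*
- *(b) the graphs have the same adjacencies and the same colliders with order;*
- *(c) the graphs have the same adjacencies, and every collider with order in either graph is a collider in the other;*
- *(d) the graphs have the same collider connections.*

The equivalence of (a) and (b) is Theorem 3.7 of [2]. Condition (c) is the form on which the algorithm of [2] relies. The proof is completed in Section 3.5.

### 3.2. Necessity

**Lemma 3.5.** *Let $\pi=\langle q_0,\dots,q_p,b,y\rangle$ be a discriminating path, and let $Z$ $m$-separate $q_0$ and $y$. Then $q_1,\dots,q_p\in Z$, and $b$ is a collider on $\pi$ if and only if $b\notin Z$.*

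*Proof.* If $q_i$ were the first of $q_1,\dots,q_p$ outside $Z$, then $\langle q_0,\dots,q_i,y\rangle$ would be $m$-connecting. So all of them are in $Z$. Since $\pi$ is not $m$-connecting, $b$ is neither a collider in $Z$ nor a noncollider outside $Z$. □

**Proposition 3.6.** *Markov equivalent MAGs have the same adjacencies. A triple with order in one of them has the same order and the same type in the other.*

*Proof.* In a MAG, two vertices are adjacent exactly when no set $m$-separates them. This gives the first statement. By symmetry, it remains to show that a triple of order at most $r$ in $\mathcal G_1$ has order at most $r$, and the same type, in $\mathcal G_2$. We use induction on $r$.

Let $\pi=\langle q_0,\dots,q_p,b,y\rangle$ be a path for the triple in $\mathcal G_1$ as in Definition 3.3. By the induction hypothesis, $q_1,\dots,q_p$ are colliders on $\pi$ in $\mathcal G_2$, of order at most $r-1$. (For $r=0$ there are none.) Choose $Z$ that $m$-separates $q_0$ and $y$ in both graphs. By Lemma 3.5 in $\mathcal G_1$, it contains $q_1,\dots,q_p$.

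For $1\le i\le p$, the path $\langle q_0,\dots,q_i,y\rangle$ is not $m$-connecting in $\mathcal G_2$. So $q_i$ is a noncollider on it, and $q_i\to y$ in $\mathcal G_2$ by (A2). Thus $\pi$ is discriminating in $\mathcal G_2$, and the triple has order at most $r$ there. By Lemma 3.5, in each graph it is a collider exactly when $b\notin Z$. □

### 3.3. Triples on minimal collider paths

A collider path is *minimal* if no proper subsequence with the same endpoints is a collider path [15]. Cutting out the part of a collider walk between two occurrences of a vertex leaves a collider walk. Hence:

> **(M)** If $u$ and $v$ are collider connected within $U$, then a shortest collider walk joining them within $U$ is a minimal collider path.

**Lemma 3.7.** *In a MAG, every triple on a minimal collider path has order.*

*Proof.* Let the path be $\langle v_0,\dots,v_n\rangle$. A *chord* is an edge between nonconsecutive vertices of the path. By minimality, the shortcut along a chord is not a collider path, so the chord has a tail at some $v_i$ with $0<i<n$. By (A2),

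$$\text{every chord is directed, and does not point away from } v_0 \text{ or } v_n. \tag{3.1}$$

Call an index $j$, $0<j<n$, *bad* if $\langle v_{j-1},v_j,v_{j+1}\rangle$ has no order. Such a triple is shielded. So either $v_{j-1}\to v_{j+1}$, and we say that $j$ *points right*, or $v_{j-1}\leftarrow v_{j+1}$, and $j$ *points left*.

*Claim. If $j$ is bad and points right, there is a bad $i<j$ with $v_i,\dots,v_{j-1}\in\mathrm{pa}(v_{j+1})$.*

Let $h<j$ be the largest index with $v_h\notin\mathrm{pa}(v_{j+1})$. It exists because $v_0\notin\mathrm{pa}(v_{j+1})$ by (3.1), and $h\le j-2$. Since $v_h\mathrel{*\!\!\to}v_{h+1}\to v_{j+1}$, (A1) excludes $v_{j+1}\to v_h$. By (3.1), $v_h$ and $v_{j+1}$ are therefore not adjacent, and $\langle v_h,\dots,v_{j+1}\rangle$ is discriminating. As $j$ is bad, so is one of $h+1,\dots,j-1$. This proves the claim.

Suppose there is a bad index. By the claim and its mirror image, the smallest bad index points left and the largest points right. So there are bad indices $i<j$, with no bad index between them, such that $i$ points left and $j$ points right. The claim and its mirror image now give

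$$v_i,\dots,v_{j-1}\in\mathrm{pa}(v_{j+1}),\qquad v_{i+1},\dots,v_j\in\mathrm{pa}(v_{i-1}).$$

Thus every nonendpoint of the collider path $\langle v_{i-1},\dots,v_{j+1}\rangle$ is a parent of one of its endpoints. By Lemma 2.4(2), no set $m$-separates these endpoints. They are adjacent by maximality, and one is a parent of the other by (3.1). Hence

$$v_j\to v_{i-1}\to v_{j+1}\mathrel{*\!\!\to}v_j \qquad\text{or}\qquad v_i\to v_{j+1}\to v_{i-1}\mathrel{*\!\!\to}v_i .$$

Both contradict (A1). □

### 3.4. Sinks on shortest open walks

This section does not use maximality, order or discriminating paths. Call $w\in W$ a *sink of $W$* in a graph if every edge joining $w$ to a vertex of $W$ has an arrowhead at $w$.

**Lemma 3.8.** *Let ancestral graphs $\mathcal G_1$ and $\mathcal G_2$ have the same collider connections. Let $\omega$ be a shortest walk from $x$ to $y$ that is open given $Z$ in $\mathcal G_1$, and let $W$ be its vertex set. Then every sink of $W$ in $\mathcal G_2$ lies in $Z\cup\{x,y\}$.*

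*Proof.* Write $\omega=\langle v_0,\dots,v_n\rangle$, and suppose that $w=v_k\notin Z\cup\{x,y\}$ is a sink of $W$ in $\mathcal G_2$. We find a shorter open walk. Marks and parents refer to $\mathcal G_1$ unless we say otherwise. Since $w\notin Z$, it is a noncollider on $\omega$.

Suppose first that $v_{k-1}=v_{k+1}=a$, so the edge $wa$ has a tail at $w$. Delete $v_k$ and $v_{k+1}$. If $a\in Z$, both occurrences were colliders, and so is the merged one. Conversely, if the merged occurrence is a collider, then $w\to a$ by (A2), so $v_{k-1}$ was a collider and $a\in Z$. The shorter walk is open, a contradiction. Hence $v_{k-1}\ne v_{k+1}$.

*Step 1: choosing a shortcut.* Reversing $\omega$ if necessary, we may assume for $b=v_{k+1}$ that the edge $wb$ has a tail at $w$, and that $b\notin\mathrm{pa}(v_{k-1})$. Indeed, if both edges at $v_k$ have tails at $w$, this is possible because $v_{k-1}$ and $v_{k+1}$ are not parents of each other simultaneously. If only one does, we arrange $v_{k-1}\mathrel{*\!\!\to}w\to b$ and apply (A1).

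Let $h<k$ be the largest index with $v_h\notin Z\cap\mathrm{pa}(b)$. It exists because $v_0\notin Z$. Put $u=v_h$. The vertices strictly between positions $h$ and $k$ are in $Z$, so $\langle v_h,\dots,v_k\rangle$ is a collider walk. Moreover,

$$\text{for } h<i\le k, \text{ there is an edge } v_ib \text{ with a tail at } v_i, \tag{3.2}$$

$$u\neq b \quad\text{and}\quad b\notin\mathrm{pa}(u). \tag{3.3}$$

For $h=k-1$, (3.3) was arranged above. For $h<k-1$, it follows from $u\mathrel{*\!\!\to}v_{h+1}\to b$ and (A1).

*Step 2: $u$ and $b$ are adjacent.* Let $U=\{v_h,\dots,v_k\}$. By hypothesis, $\mathcal G_2$ has a collider walk from $u$ to $w$ within $U$ (of length zero if $u=w$). Since $w$ is a sink of $W$ in $\mathcal G_2$, appending $b$ gives a collider walk in $\mathcal G_2$. By hypothesis again, $\mathcal G_1$ has a collider walk from $u$ to $b$ within $U\cup\{b\}$. By (3.2), its penultimate vertex cannot be any element of $U$ other than $u$. So it is $u$.

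*Step 3: the shortcut is open.* Consider the shorter walk $\langle v_0,\dots,v_h,v_{k+1},\dots,v_n\rangle$. Only $u$ and $b$ need checking, and only when they are not endpoints.

- *At $b$,* the edges $wb$ and $ub$ have the same mark. If $b$ carries no arrowhead, both marks are tails. Otherwise both are arrowheads by (A2), since neither $w$ nor $u$ is a child of $b$, by (3.2) and (3.3).
- *If $u\in Z$,* then $u$ is a collider on $\omega$ and is not a parent of $b$. By (A2), the edge $ub$ has an arrowhead at $u$. So $u$ remains a collider.
- *If $u\notin Z$,* then $u$ is a noncollider on $\omega$. If the edge $uv_{h+1}$ has a tail at $u$, then so does $ub$, by (3.2) and Lemma 2.2. So $u$ remains a noncollider.

This contradicts the choice of $\omega$. □

**Proposition 3.9.** *Ancestral graphs with the same collider connections are Markov equivalent.*

*Proof.* Suppose that $x$ and $y$ are $m$-connected given $Z$ in $\mathcal G_1$. By Lemma 2.4 there is an open walk. Take $\omega$ and $W$ as in Lemma 3.8.

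Cut $\omega$ at each occurrence of a vertex outside $Z$. The pieces are collider walks. Discard those whose two ends coincide, and replace each of the others by a collider walk in $\mathcal G_2$, within $W$, with the same ends. The result is a walk from $x$ to $y$ in $\mathcal G_2$, within $W$. Its noncolliders occur only at the cuts, so none is in $Z$.

Let $c$ be a collider on this walk. Starting at $c$, follow directed edges of $\mathcal G_2$ within $W$ for as long as possible. The last vertex reached carries an arrowhead and has no child in $W$, so it is a sink of $W$ by (A2). By Lemma 3.8, $c\in\mathrm{an}(Z\cup\{x,y\})$ in $\mathcal G_2$.

By Lemma 2.4, $x$ and $y$ are $m$-connected given $Z$ in $\mathcal G_2$. The converse holds by symmetry. □

### 3.5. Proof of the characterization

*Proof of Theorem 3.4.* Proposition 3.6 shows that (a) implies (b), and (b) trivially implies (c).

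Assume (c), and let $u,v$ be collider connected within $U$ in one graph. By (M), they are joined within $U$ by a minimal collider path. By Lemma 3.7, all of its triples have order. By (c), it is a collider path in the other graph. This proves (d).

Finally, (d) implies (a) by Proposition 3.9. □

## 4. Related work

### 4.1. Two other criteria

The characterizations of Spirtes and Richardson and of Zhao, Zheng and Liu both follow from Theorem 3.4.

**Corollary 4.1** [11]. *Two MAGs are Markov equivalent if and only if they have the same adjacencies and, whenever a path is discriminating in both, its last triple has the same type in both.*

Here the case $p=0$ is the usual condition on unshielded colliders.

*Proof.* Necessity follows from Proposition 3.6 and Lemma 3.5. For sufficiency, we show by induction on order that a triple with order in $\mathcal G_1$ has the same type in $\mathcal G_2$. By symmetry, this gives Theorem 3.4(c).

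Take $\pi=\langle q_0,\dots,q_p,b,y\rangle$ as in Definition 3.3. By the induction hypothesis, $q_1,\dots,q_p$ are colliders on $\pi$ in $\mathcal G_2$. If $1\le i\le p$ and $q_1,\dots,q_{i-1}$ are parents of $y$ in $\mathcal G_2$, then $\langle q_0,\dots,q_i,y\rangle$ is discriminating in both graphs. So $q_i$ is a noncollider on it in both, and $q_i\to y$ in $\mathcal G_2$ by (A2). Taking $i=1,\dots,p$ in turn shows that $\pi$ is discriminating in both graphs, and the hypothesis applies to it. □

**Corollary 4.2** [15]. *Two MAGs are Markov equivalent if and only if they have the same minimal collider paths.*

*Proof.* By (M), the condition implies Theorem 3.4(d). Conversely, suppose the graphs are equivalent. By Lemma 3.7 and Theorem 3.4(c), a minimal collider path of either graph is a collider path of the other. If it were not minimal there, some proper subsequence would be. That subsequence would be a collider path in the first graph, contrary to minimality. □

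### 4.2. Comparison with earlier proofs

The proof in [2] passes through nineteen auxiliary statements, and the present one through seven. Three parts of that proof are no longer needed:

- the transfer of noncolliders with order between the graphs ([2], Lemma 3.13 and Corollary 3.14);
- the general study of overlapping sections of a path ([2], Section 3.5);
- the construction of paths closest to $Z$, and the transfer of directed paths leaving their colliders ([2], Section 3.9).

Other parts are inherited. Section 3.2 condenses the necessity argument of [2]. Lemma 3.7 is the special case of their Lemma 3.21 for collider paths. Its proof keeps their idea of playing two opposing discriminating paths against each other; in this special case, two consecutive bad indices supply the pair.

Minimal collider paths are due to Zhao, Zheng and Liu [15], whose work we know through the accounts in [2] and [12]. For MAGs, the statement of Proposition 3.9 is essentially the sufficiency half of their theorem. Venkateswaran and Perković [12] relate their criterion to discriminating paths, for MAGs without undirected edges. In the language of [10], condition (d) says that corresponding induced subgraphs have the same augmented graph. For DAGs, this reformulation is recorded in [4], Corollary 2.6, where it is deduced from the classical theorem.

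The closest precedent for Lemma 3.8 is the characterization of *removable* vertices of a single MAG by Akbari, Mokhtarian, Ghassami and Kiyavash [1]; see also [9], Theorem 19. These are the vertices whose deletion changes no $m$-separation among the others. The adjacency established in Step 2 is of the kind their condition requires, and Step 3 plays the role of its sufficiency. What we add is that a sink in the *second* graph supplies this adjacency at once, and that this fact yields all the ancestor relations needed for equivalence.

Among later criteria, that of Hu and Evans [6] is proved from the theorem of [11], and so takes the sufficiency argument as given. Further criteria, aimed at faster algorithms, appear in [3] and [14]. Meek and Sadeghi [8] extend the criterion of [15] to the larger class of separable graphs, through a longer analysis of minimal inducing walks. We do not treat that class here.

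## References

[1] Akbari, S., Mokhtarian, E., Ghassami, A. and Kiyavash, N. (2021). Recursive causal structure learning in the presence of latent variables and selection bias. *Advances in Neural Information Processing Systems* **34**.

[2] Ali, R. A., Richardson, T. S. and Spirtes, P. (2009). Markov equivalence for ancestral graphs. *Ann. Statist.* **37** 2808–2837.

[3] Claassen, T. and Bucur, I. G. (2022). Greedy equivalence search in the presence of latent confounders. In *Proc. 38th Conference on Uncertainty in Artificial Intelligence*.

[4] Coons, J. I., Hollering, B. and Chakrabarty Paul, N. (2026). Polyhedral geometry of degree-bounded characteristic imset polytopes. arXiv:2611.09633.

[5] Frydenberg, M. (1990). The chain graph Markov property. *Scand. J. Statist.* **17** 333–353.

[6] Hu, Z. and Evans, R. (2020). Faster algorithms for Markov equivalence. In *Proc. 36th Conference on Uncertainty in Artificial Intelligence*. arXiv:2007.02310.

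[7] Koster, J. T. A. (2002). Marginalizing and conditioning in graphical models. *Bernoulli* **8** 817–840.

[8] Meek, C. and Sadeghi, K. (2026). Characterizing and identifying separable graphical models. arXiv:2607.01057.

[9] Mokhtarian, E., Elahi, S., Akbari, S. and Kiyavash, N. (2024). Recursive causal discovery. arXiv:2403.09300.

[10] Richardson, T. and Spirtes, P. (2002). Ancestral graph Markov models. *Ann. Statist.* **30** 962–1030.

[11] Spirtes, P. and Richardson, T. (1997). A polynomial time algorithm for determining DAG equivalence in the presence of latent variables and selection bias. In *Proc. 6th International Workshop on Artificial Intelligence and Statistics*.

[12] Venkateswaran, A. and Perković, E. (2024). Towards complete causal explanation with expert knowledge. arXiv:2407.07338.

[13] Verma, T. and Pearl, J. (1990). Equivalence and synthesis of causal models. In *Proc. 6th Conference on Uncertainty in Artificial Intelligence*.

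[14] Wienöbst, M., Bannach, M. and Liśkiewicz, M. (2022). A new constructive criterion for Markov equivalence of MAGs. In *Proc. 38th Conference on Uncertainty in Artificial Intelligence*.

[15] Zhao, H., Zheng, Z. and Liu, B. (2005). On the Markov equivalence of maximal ancestral graphs. *Sci. China Ser. A* **48** 548–562.
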